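\documentclass{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AD}{\mathbb{A}}
\newcommand{\Wi}{\mathbb{W}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RL}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\db}[1]{\llbracket #1 \rrbracket}
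\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\numberwithin{equation}{subsection}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{Boundary points of adic eigenvarieties for groups with discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
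Gulotta extended Urban's eigenvariety for a reductive group $G$ with discrete
series over the characteristic $p$ boundary of weight space, leaving open whether
the extension has any new points. We show that it always does. For every tame
level, and every characteristic $p$ weight that has infinite order on each
$\QQ$-simple factor of $G$, the fiber of the eigenvariety is infinite, and its Hecke
eigenvalues on the derived group satisfy no algebraic relation. When $G$ is
semisimple and $\QQ$-simple, we deduce that the weight map omits at most finitely
many weights, none of them on the boundary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of results}

Andreatta, Iovita, and Pilloni \cite{AIP18}, following an idea of Coleman, extended
the eigencurve over a boundary of weight space consisting of points of
characteristic $p$. Johansson and Newton \cite{JN19a} and Gulotta \cite{Gul19} made
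analogous constructions for general reductive groups. This paper is about the
existence of points over the boundary.

Let $G$ be a connected reductive group over $\QQ$, not a torus, with center $Z$.
As in \cite{Gul19}, we suppose that $G(\RR)$ has discrete series and that $G_{\Qp}$
is quasisplit. Fix a maximal torus $\TT$ in a Borel subgroup of $G_{\Qp}$, a
compatible Iwahori subgroup $I=N_0T_0N_0^-$, and a level $K=K^pI$ that is neat in
the sense of \cite[\S 4.1]{Gul19}. Write $G_\infty^+$ for the identity component of
$G(\RR)$, and put
\begin{gather*}
Z_K=Z(\QQ)\cap KG_\infty^+,\qquad T'=T_0/\overline{Z_K},\\
\Lambda=\Zp\db{T'},\qquad \WW=\Spa(\Lambda,\Lambda)^{\mathrm{an}}.
\end{gather*}
The main theorem of \cite{Gul19} extends the eigenvariety of Urban \cite{Urb11} to
an equidimensional adic space $\EE$ over $\WW$. This space is finite and surjective
over the spectral variety $\ZC$, the zero locus of the Fredholm series
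$P(X)\in\Lambda\db{X}$ of a Hecke operator $u$ at $p$.

That theorem does not exclude the possibility that $P(X)\equiv1\pmod p$, in which
case $\EE$ would have no point of characteristic $p$. The existence of such points
is described as a difficult problem in \cite[\S 1.1]{Gul19}, and the same question
is raised in \cite[\S 1.1]{JN19b}. We will answer it for all $G$, $p$, and $K^p$ as
above, by studying the individual fibers of $\EE\to\WW$.

Let $k$ be a complete algebraically closed nonarchimedean field of characteristic
$p$. A \emph{boundary weight} is a $k$-point of $\WW$, that is, a continuous
character $\lambda\colon T'\to k^\times$ of infinite order. We call $\lambda$
\emph{nondegenerate} if it has infinite order on $T_0\cap G_i(\Qp)$ for each
$\QQ$-simple factor $G_i$ of $G^{\der}$. Let $\EE_\lambda$ be the set of $k$-points of
$\EE$ above $\lambda$. Each of them is a character of the Hecke algebra. Let
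$\HH^{\scn}$ be the part of the unramified Hecke algebra that comes from the simply
connected cover of $G^{\der}$; see section \ref{sec:prelim}.

\begin{thm}[Theorem \ref{thm:main}, Proposition \ref{prop:converse}] \label{thm:intro1}
Let $\lambda$ be a boundary weight.
\begin{enumerate}
\item If $\lambda$ is nondegenerate, then $\EE_\lambda$ is infinite. In fact its image
in $\Spec(\HH^{\scn}\otimes k)$ is Zariski dense.
\item If $\lambda$ has finite order on $T_0\cap G^{\der}(\Qp)$, then $\EE_\lambda$ is finite.
\end{enumerate}
In particular, when $G^{\der}$ is $\QQ$-simple, $\EE_\lambda$ is infinite if and only if
$\lambda$ is nondegenerate.
\end{thm}

Each $T_0\cap G_i(\Qp)$ has infinite image in $T'$, so the degenerate weights form a
nowhere dense Zariski closed subset of the boundary. Thus $\EE$ has infinite degree
over every irreducible component of the boundary. An infinite fiber contains points
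of arbitrarily large slope, so these points are not accounted for by ordinary
families. The theorem also has consequences in characteristic zero.

\begin{thm}[Theorem \ref{thm:surj}] \label{thm:intro2}
Suppose that $G$ is semisimple and $\QQ$-simple.
\begin{enumerate}
\item The image of $\EE\to\WW$ contains the whole boundary and all but finitely many
points of characteristic zero. All but countably many fibers are infinite.
\item For each $n$, the $n$ smallest slopes of $u$ in weight $\kappa$ tend to zero
uniformly as $\kappa\in\WW(\Cp)$ approaches the boundary.
\end{enumerate}
\end{thm}

The closest earlier result is that of Bergdall and Pollack \cite{BP16}, who used
Koike's trace formula to show that $P(X)$ is not a polynomial modulo $p$ for
$GL_2/\QQ$, on the even components of weight space. Johansson and Newton
\cite{JN19b} obtained nonordinary boundary points for $GL_2$ over cyclic extensions
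of $\QQ$ by base change. Much finer information is available for definite quaternion
algebras over $\QQ$ \cite{LWX17}, and over totally real fields in which $p$ splits
completely \cite{JN19c,RZ20}. See also \cite{Bir18} for an example with $p$ inert
and \cite{Ye20} for slope bounds on definite unitary groups. Our argument uses
neither Galois representations nor functoriality, and it covers exceptional groups,
ramified primes, and $p=2$.

We do not prove that every irreducible component of $\EE$ meets the boundary, as
asked in \cite{JN19a}. We also do not know whether the exceptional weights in
Theorem \ref{thm:intro2}(1) ever occur.

\subsection{Summary of the argument and outline of the paper}

As in \cite{BP16}, the starting point is that traces of Hecke operators are finite
sums over rational conjugacy classes, so that they lie in the uncompleted group
ring $\Zp[T']$. The coefficients are sums of class numbers, and we cannot show that
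any of them is prime to $p$. But if a Fredholm series $\det(1-Xg)$ is $1$ modulo $p$,
then the trace of $g^n$ is divisible by $n$ for all $n$. So it is enough to find
$\gamma\in G(\QQ)$ such that the coefficient of $\gamma^{p^j}$ has \emph{bounded}
$p$-adic valuation for infinitely many $j$, and such that this term cannot cancel
against the others in weight $\lambda$.

Section \ref{sec:relations} limits the algebraic relations among the values of
$\lambda$. This use of algebraic independence in characteristic $p$ is in the spirit of
Sinnott's work on $\mu$-invariants \cite{Sin84}. Section \ref{sec:traces} proves the
trace formula and the divisibility statement. Section \ref{sec:count} factors the
coefficient of a suitable $\gamma$ into local terms and follows them under $p$th
powers. Section \ref{sec:separate} separates $\gamma$ from the other classes, and
section \ref{sec:fibers} proves the theorems.

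\section{Relations among the values of a weight} \label{sec:relations}

In this section $\lambda$ is a boundary weight. The rank of an abelian group $H$ means
$\dim_\QQ H\otimes\QQ$. We fix an embedding of $\Qb$ in $\overline{\QQ}_\ell$ for every
prime $\ell$, including $p$.

\subsection{Principal units in characteristic $p$}

The group $U$ of principal units of $k$ is a uniquely $p$-divisible $\Zp$-module, and
hence a $\Qp$-vector space. The next lemma is an analogue of a theorem of Ax, and its
proof adapts his method \cite{Ax71}. We claim no novelty for it: see \cite{Kow19} for
the general problem and \cite[\S 2]{Gre26} for an inequality of this kind for
principal units. We include a proof of the form that we need.

\begin{lem} \label{lem:ax}
Let $x_1,\dotsc,x_n\in U$ be multiplicatively independent, and let $r$ be the
dimension of their $\Qp$-span. Then $\trdeg\Fp(x_1,\dotsc,x_n)\ge n-r$.
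\end{lem}
\begin{proof}
Let $d$ be the transcendence degree, and let $H\subset U$ be the $\ZZ[1/p]$-span of the
$x_i$. Consider the subfields $E\subset k$ generated by a finitely generated subgroup
of $H$ of rank $n$. Each has $\dim_E\Omega^1_E=d$. Modulo torsion, $E^\times$ embeds in a
group of divisors, so $H_E=H\cap E$ is free of rank $n$. Since $H$ is $p$-divisible,
$H_E\cap E^{\times p}=H_E^p$, and so $\dlog$ embeds $H_E/H_E^p$ in $\Omega^1_E$.
The kernel $\RL_E$ of $H_E\otimes\Zp\to U$ is saturated of rank $n-r$. Hence
$\dlog\RL_E$ is an $\Fp$-subspace of $\Omega^1_E$ of dimension $n-r$. Choose $E$ so that
the dimension $e$ of its $E$-span is as large as possible. As $e\le d$, it suffices to
show that $n-r\le e$.

Suppose not. Choose $\rho_0,\dotsc,\rho_e\in\RL_E$ so that the forms
$\omega_i=\dlog\rho_i$ are independent over $\Fp$ and $\omega_1,\dotsc,\omega_e$ are
independent over $E$. Write
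\begin{equation} \label{eq:forms}
\omega_0=c_1\omega_1+\dotsb+c_e\omega_e,\qquad c_i\in E.
\end{equation}
Let $\Gamma$ be the image of $H_E\otimes\Zp$ in $U$, and let $E_m\subset E$ be the field
generated by $H_E\cap\Gamma^{p^m}$. It is one of the fields under consideration.
The kernel of $H_E\otimes\Zp\to\Gamma/\Gamma^{p^m}$ is $(H_E\cap\Gamma^{p^m})\otimes\Zp$,
so $\RL_E\subset\RL_{E_m}$. By maximality of $e$, the forms
$\dlog\rho_0,\dotsc,\dlog\rho_e$ are linearly dependent in $\Omega^1_{E_m}$. Mapping such
a relation to $\Omega^1_E$ and comparing with \eqref{eq:forms}, we find that
$c_i\in E_m$ for every $m$.

Let $A$ be the normalization of the image of $\Fp\db{\Gamma}\to k$. It is a complete
normal Noetherian local domain with finite residue field. We have shown that $c_i$
is a $p^m$th power in the fraction field of $A$ for all $m$. If $c_i\ne0$, its divisor is
therefore trivial, and $c_i\in\bigcap_mA^{\times p^m}$ is a root of unity. Applying the
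Cartier operator to \eqref{eq:forms} now gives $c_i^{1/p}=c_i$. Thus $c_i\in\Fp$, contrary
to the choice of the $\omega_i$.
\end{proof}

\begin{cor} \label{cor:field}
Every finitely generated subfield $k_0\subset k$ is contained in an algebraically closed
subfield $k_1\subset k$ with the following properties.
\begin{enumerate}
\item The group $\lambda(T')\cap k_1^\times$ has finite rank.
\item Elements of $\lambda(T')$ that lie in distinct cosets of $k_1^\times$ are linearly
independent over $k_1$.
\end{enumerate}
\end{cor}
\begin{proof}
The group $\lambda(T')$ is the product of a finite group and a finitely generated
$\Zp$-submodule of $U$. By Lemma \ref{lem:ax}, the integer $\trdeg k_0(H)-\rank H$ is
bounded below as $H$ runs over its finitely generated subgroups. Choose $H$ attaining
the minimum, and let $k_1$ be the algebraic closure of $k_0(H)$. By minimality, elements
of $\lambda(T')$ that are multiplicatively independent modulo $H$ are algebraically
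independent over $k_1$. This gives (1). A finite subset of $\lambda(T')$ generates a free
abelian subgroup of $k^\times/k_1^\times$. So, up to scalars, the elements in (2) are
distinct Laurent monomials in algebraically independent variables.
\end{proof}

\subsection{Logarithms of algebraic numbers}

The character $\lambda$ may have a large kernel, which we control by transcendence
theory. Let $\LL\subset\Cp$ be the $\QQ$-span of the logarithms of the algebraic numbers
that are $p$-adic units.

\begin{thm}[Waldschmidt--Masser \cite{Wal81}; see \cite{Das23} for an exposition] \label{thm:wm}
Suppose that an $m\times n$ matrix with entries in $\LL$ has rank less than $mn/(m+n)$.
After multiplication by suitable elements of $GL_m(\QQ)$ and $GL_n(\QQ)$, it has a zero
block of size $m'\times n'$ with $m'/m+n'/n>1$.
\end{thm}

\begin{cor}[cf.\ \cite{Ems87}] \label{cor:wm}
If a subspace $V\subset\Cp^m$ contains no nonzero rational vector, then
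$\dim_\QQ(V\cap\LL^m)$ is bounded in terms of $m$.
\end{cor}
\begin{proof}
If $m\le1$, then $V=0$. Otherwise, take $n>m(m-1)$ vectors of $V\cap\LL^m$ that are
independent over $\QQ$. Their matrix has rank at most $m-1<mn/(m+n)$. In Theorem
\ref{thm:wm} we must have $0<m'<m$, and so $n'>n/m$. Thus $n'$ independent vectors of
$V\cap\LL^m$ lie in a proper rational subspace, and we conclude by induction on $m$.
\end{proof}

Let $X^*$ and $X_*$ be the geometric character and cocharacter lattices of $\TT$. Call
$\beta\in T_0$ \emph{algebraic} if $\psi(\beta)\in\Qb$ for all $\psi\in X^*$.

\begin{prop} \label{prop:chi}
Let $\lambda$ be nondegenerate, and let $k_1$ be as in Corollary \ref{cor:field}. There
exist a number field $L$ and a character $\chi\in X^*$, nontrivial on each $\TT\cap G_i$,
with the following property. If $\beta\in T_0$ is algebraic and $\lambda(\beta)\in k_1$,
then some positive power of $\chi(\beta)$ lies in $L$.
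\end{prop}
\begin{proof}
Let $\mathfrak k\subset X_*\otimes\Cp$ be the $\Cp$-span of the Lie algebra of
$\ker(\lambda|_{T_0})$, and let $Y=\mathfrak k\cap(X_*\otimes\QQ)$. By nondegeneracy,
$Y$ contains none of the lattices $X_*(\TT\cap G_i)$. So some $\chi\in X^*$ kills $Y$ and
is nontrivial on each $\TT\cap G_i$.

Let $\mathcal B$ be the group of all $\beta$ as in the statement, and let
$\mathcal B_0=\mathcal B\cap\ker\lambda$. Corollary \ref{cor:wm}, applied to
$\mathfrak k/(Y\otimes\Cp)$, shows that $\log\chi(\mathcal B_0)$ has finite rank. The kernel
of the logarithm on units is torsion, and $\mathcal B/\mathcal B_0$ has finite rank by
Corollary \ref{cor:field}(1). Hence $\chi(\mathcal B)\subset\Qb^\times$ has finite rank.
Take $L$ to contain a maximal independent subset of it.
\end{proof}

\section{Traces and characteristic power series} \label{sec:traces}

\subsection{Preliminaries} \label{sec:prelim}

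Write $K^p=K_\Sigma\prod K_\ell$, where $\Sigma$ is a finite set of primes and $K_\ell$ is
hyperspecial for $\ell\notin\Sigma\cup\{p\}$. We call the latter primes \emph{good}. Let
$\HH_G$ be the commutative Hecke algebra over $\Zp$ used to define $\EE$, and let
$\HH^p\subset\HH_G$ be the tensor product of the spherical Hecke algebras at the good
primes. We regard its elements as functions on $G(\AD_f^p)$, with component
$\one_{K_\Sigma}$ at $\Sigma$.

For good $\ell$, choose a maximal torus $T_\ell$ in a Borel subgroup of the reductive
$\Zl$-model defined by $K_\ell$. Let $W_\ell$ be its relative Weyl group, and let $Y_\ell$ be the
group of its $\Ql$-rational cocharacters that lie in the coroot lattice. The operators
$[K_\ell\nu(\ell)K_\ell]$ with $\nu\in Y_\ell$ span a subalgebra $\HH_\ell^{\scn}$, and the
Satake transform identifies it with $\Zp[Y_\ell]^{W_\ell}$ \cite[\S 4.2]{Car79}. No square
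root of $\ell$ is needed, since half the sum of the positive roots is integral on $Y_\ell$.
We put $\HH^{\scn}=\bigotimes_\ell\HH^{\scn}_\ell\subset\HH^p$.

Let $t\in\TT(\Qp)$ be the element defining $u$, normalized so that
$tN_0t^{-1}\subset N_0^p$. (It is the inverse of the element called $t$ in
\cite[\S 4.3]{Gul19}.) The positive roots are those in the Lie algebra $\mathfrak n$ of $N_0$.
For $f\in\HH^p$ and $n\ge1$, we attach to $fu^n$ the function
\[ F=f\otimes\one_{It^nI}\otimes\one_{G_\infty^+} \]
on $G(\AD)$.

We recall the complexes of \cite[\S\S 4--5]{Gul19}. Here $\lambda$ may be any weight, for
instance the tautological one on an affinoid in $\WW$. Let $\DD_\lambda$ be the module of
locally analytic distributions on $I/N_0^-$ on which right translation by $T_0$ is made to
act by $\lambda$. It is identified with the distributions on $N_0$. The action of $I$ extends
to the monoid $\bigcup_{n\ge0}It^nI$, with $t$ acting on $N_0$ by conjugation.

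Let $\GG=G(\QQ)/Z_K$. Choose representatives $g_i$ for its orbits on
$G(\AD)/KG_\infty^+$, with stabilizers $\Gamma_i$. The group $\GG$ acts on the symmetric
space $\XX$ of the adjoint group and on its Borel--Serre bordification $\overline\XX$.
By neatness, $\Gamma_i$ acts freely on $\overline\XX$, and the quotient is compact. Choose a
$\Gamma_i$-invariant triangulation for each $i$. An element of $C^\bullet_\lambda$ is a family of
$\DD_\lambda$-valued simplicial cochains $c_i$ with
$c_i(\gamma\sigma)=(g_i^{-1}\gamma g_i)_p\,c_i(\sigma)$ for $\gamma\in\Gamma_i$.

Let $r_i$ be an equivariant chain homotopy inverse to the inclusion of simplicial chains
in singular chains. This inclusion is a quasi-isomorphism on every subcomplex, so we may
construct $r_i$ simplex by simplex so that it preserves the chains on every subcomplex.
Up to homotopy, $fu^n$ acts by the double coset formula
\begin{equation} \label{eq:hecke}
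(fu^nc)_i(\sigma)=\sum_j\sum_{\gamma\in\GG/\Gamma_j}
F(g_i^{-1}\gamma g_j)\,(g_i^{-1}\gamma g_j)_p\,c_j(r_j(\gamma^{-1}\sigma)).
\end{equation}
(The opposite convention for $\HH^p$ differs by $g\mapsto g^{-1}$, which preserves
$\HH^{\scn}$.) Alternating traces are homotopy invariant \cite[\S 2.2]{Gul19}, so they do not
depend on the triangulations or on the $r_i$.

The eigenvariety is built from the complex $C^\bullet_{\lambda,\cusp}$ of
\cite[\S 5.5]{Gul19}. We need only its general shape. It is the direct sum of
$C^\bullet_\lambda$ and finitely many shifts of the analogous complexes for proper Levi
$\QQ$-subgroups $M$. The torus of $M_{\Qp}$ is identified with $\TT$ by conjugation in
$G(\Qp)$, and the weight is $\lambda$ times a fixed algebraic character. On such a summand,
$\HH^p$ acts through the Hecke algebra of $M$ away from $p$, and $u$ acts as a constant
multiple of the corresponding operator for $M$. With $\varepsilon=(-1)^{\dim\XX/2}$, put
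\[ P_g(X)=\det(1-Xg\mid C^\bullet_{\lambda,\cusp})^\varepsilon \]
for $g$ in the ideal generated by $u$. Thus $P=P_u$. The coefficients of $P_g$, and the
alternating trace $\tau(g)$ of $g$ on $C^\bullet_{\lambda,\cusp}$, glue to elements of
$\mathcal O(\WW)=\Lambda$ \cite[\S 7.1]{Gul19}.

\subsection{A Lefschetz formula}

\begin{lem} \label{lem:local}
Let $n\ge1$. Every $h\in It^nI$ is conjugate under $I$ to some $\delta\in t^nT_0$, and
\[ \tr(h\mid\DD_\lambda)=\frac{\lambda(t^{-n}\delta)}{\det(1-\Ad\delta\mid\mathfrak n)}. \]
\end{lem}
\begin{proof}
We have $It^nI=N_0t^nT_0N_0^-$. So the image of $h^m$ acting on $I/T_0N_0^-\cong N_0$ is a
coset of $t^{mn}N_0t^{-mn}$. These images shrink to a fixed point of $h$, which after
conjugation we may take to be $1$. Then $h=\delta y$ with $\delta\in t^nT_0$ and
$y\in N_0^-$. The contraction $x\mapsto y^{-1}\delta^{-1}x\delta$ of $N_0^-$ has a fixed
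point $x$, and $h=x\delta x^{-1}$.

It suffices to check the formula at the $\overline\QQ_p$-points of $\WW$. There the trace is
the sum of the nonzero eigenvalues of
$\phi(x)\mapsto\lambda(t^{-n}\delta)\phi(\delta x\delta^{-1})$ on locally analytic functions
on $N_0$. A generalized eigenfunction with nonzero eigenvalue is determined by its Taylor
series at $1$. In logarithmic coordinates that series involves only finitely many degrees.
So we may compute on polynomial functions on $\mathfrak n$, and the formula follows.
\end{proof}

\begin{defn}
An element $\gamma\in G(\QQ)$ has \emph{degree} $n\ge1$ if it is conjugate in $G(\Qp)$ to an
element $\delta(\gamma)\in t^nT_0$. In that case let $\ang\gamma\in T'$ be the image of
$t^{-n}\delta(\gamma)$, and let
$\Delta(\gamma)=\det(1-\Ad\delta(\gamma)\mid\mathfrak n)\in1+p\Zp$.
\end{defn}

Every positive root has positive valuation on $t^nT_0$. Hence $\delta(\gamma)$ is unique,
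and $\gamma$ is strongly regular: its centralizer $S$ is a maximal torus. For such elements
stable conjugacy means conjugacy over the algebraic closure. We say that $\gamma$ or $S$ is
\emph{elliptic} over a field if $S/Z$ is anisotropic over that field. For $\RR$-elliptic
$\gamma$, define
\[ \Fix(\gamma,F)=\sum_{(\gamma',x)}F(x^{-1}\gamma'x). \]
The sum is over the $G(\QQ)$-orbits of pairs consisting of a stable conjugate
$\gamma'\in G(\QQ)$ of $\gamma$ and a point $x\in G(\AD)/KG_\infty^+$. We will see that it
is finite.

The following is a partial form of the $p$-adic trace formula; compare \cite{Koi75} and
\cite[\S 4]{Urb11}. We give a direct proof by the Lefschetz--Hopf method.

\begin{prop} \label{prop:trace}
Let $R$ be a $\Zp$-algebra, let $f\in\HH^p\otimes R$, and let $n\ge1$. Then $\tau(fu^n)$ is a
finite sum
\[ \tau(fu^n)=\sum_\gamma b_\gamma\,[\ang\gamma],\qquad b_\gamma=b_\gamma(f)\in R, \]
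over elements of degree $n$, taken up to stable conjugacy and multiplication by $Z_K$.
The coefficients have the following properties.
\begin{enumerate}
\item If $\gamma$ is $\RR$-elliptic, then $b_\gamma=\Fix(\gamma,F)/\Delta(\gamma)$.
\item If $\gamma$ is $\QQ$-elliptic and $b_\gamma\ne0$, then some stable conjugate of $\gamma$
is conjugate under $G(\AD)$ into the support of $F$.
\item If $f=1$ and $b_\gamma\ne0$, then $\gamma$ lies in a compact subgroup of $G(\Ql)$ for
every $\ell\ne p$.
\end{enumerate}
\end{prop}
\begin{proof}
By linearity we may assume that $R=\Zp$ and that $f$ is a single double coset. Let
$m_i(\gamma,\sigma)$ be the coefficient of $\sigma$ in $r_i(\gamma^{-1}\sigma)$. Reading off the
diagonal entries in \eqref{eq:hecke}, we find that the alternating trace on $C^\bullet_\lambda$ is
\begin{equation} \label{eq:diag}
\sum_i\sum_{(\gamma,\sigma)}(-1)^{\dim\sigma}m_i(\gamma,\sigma)\,F(g_i^{-1}\gamma g_i)
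\tr\bigl((g_i^{-1}\gamma g_i)_p\mid\DD_\lambda\bigr).
\end{equation}
Here $\gamma\in\GG$, $\sigma$ is a simplex, and the pair is taken modulo $\Gamma_i$, acting on
$\gamma$ by conjugation. Call a pair \emph{close} if $F(g_i^{-1}\gamma g_i)\ne0$ and $\sigma$ meets
the smallest subcomplex containing $\gamma^{-1}\sigma$. Only close pairs contribute. They form
finitely many orbits, because $\gamma$ ranges over finitely many cosets of $\Gamma_i$, which acts
properly and cocompactly. By Lemma \ref{lem:local}, \eqref{eq:diag} is a sum of the required
form, and it satisfies (2) and (3).

The same computation applies to the summands attached to proper Levi subgroups $M$. They
contribute only elements of $M(\QQ)$, which are not $\QQ$-elliptic, and they satisfy (3).

It remains to prove (1). An $\RR$-elliptic $\gamma$ fixes exactly one point of $\XX$. It fixes no
point of $\overline\XX\setminus\XX$, since it lies in no proper parabolic $\QQ$-subgroup. Its
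centralizer in $\Gamma_i$ fixes the same point and is therefore trivial. So the total coefficient of
its $\Gamma_i$-conjugacy class in \eqref{eq:diag} is
\begin{equation} \label{eq:index}
\sum_{\text{all }\sigma}(-1)^{\dim\sigma}m_i(\gamma,\sigma).
\end{equation}
Only finitely many such classes have $F(g_i^{-1}\gamma g_i)\ne0$, since each gives a close pair.
Choose the triangulation so that, for each of them, a small closed ball $B$ about the fixed point
is a subcomplex. As $\gamma B=B$, the Hopf trace formula shows that the simplices in $B$
contribute $1$ to \eqref{eq:index}. Finitely many simplices form a close pair with $\gamma$, and
$\gamma$ has no fixed point on the compact set obtained by removing the interior of $B$ from
their union. After a fine enough subdivision, therefore, no simplex outside $B$ contributes.
So \eqref{eq:index} equals $1$.

Finally, $\delta(\gamma z)=\delta(\gamma)z$ for $z\in Z_K$, so the stable class of $\gamma$ injects
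into $\GG$. Summing over $i$ and over the $\Gamma_i$-classes in this stable class gives (1).
\end{proof}

\subsection{Reduction modulo $p$}

\begin{lem} \label{lem:groupring}
Let $f_1,\dotsc,f_s\in\HH^p$, and let $g=u\sum y_if_i$ with indeterminates $y_i$. Then
\[ P_g(X)=\exp\Bigl(-\varepsilon\sum_{n\ge1}\tau(g^n)\frac{X^n}n\Bigr)
\in\Zp[T'][y_1,\dotsc,y_s]\db X. \]
\end{lem}
\begin{proof}
The equality is the usual relation between determinants and traces. The coefficients of the left
side are polynomials over $\Lambda$. Those of the right side are polynomials over $\Qp[T']$, by
Proposition \ref{prop:trace}. Since $\Fp[T']\to\Fp\db{T'}$ is injective,
$\Lambda\cap\Qp[T']=\Zp[T']$.
\end{proof}

For the rest of this section $\lambda$ is a boundary weight.

\begin{lem} \label{lem:vanish}
If $f\in\HH^p\otimes k$ vanishes at every point of $\EE_\lambda$, then $P_{uf}(X)=1$ in weight
$\lambda$.
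\end{lem}
\begin{proof}
For a character $x\colon\HH_G\to k$ with $x(u)\ne0$, let $m(x)$ be $\varepsilon$ times the Euler
characteristic of the generalized $x$-eigenspace in the cohomology of $C^\bullet_{\lambda,\cusp}$.
By the Riesz decomposition \cite[\S\S 4.4, 5.5]{Gul19}, the order of $P_{uf}$ at $a^{-1}\in k^\times$
is the sum of the $m(x)$ with $x(uf)=a$. Suppose that $P_{uf}\ne1$. It is a ratio of Fredholm
series, so it has a zero or a pole. Hence some $x$ has $m(x)\ne0$ and $x(uf)\ne0$. We will show
that $x\in\EE_\lambda$, which is a contradiction.

The construction in \cite[\S 7.3]{Gul19} provides an affinoid neighborhood $\Spa(A,A^+)$ of
$\lambda$ and a finite projective summand $N^\bullet$ of the complex over $A$, such that
$H^\bullet(N^\bullet\otimes_Ak)$ contains the generalized $x$-eigenspace. The alternating product of
the determinants on the $N^i$, raised to the power $\varepsilon$, is a determinant $D$ in the sense of
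Chenevier. The corresponding piece of $\EE$ has coordinate ring $(\HH_G\otimes A)/\ker D$. Let
$r\in\ker D$. Choose $r'\in\HH_G\otimes k$ that takes the value $1$ at $x$ and vanishes at the other
characters occurring in $H^\bullet(N^\bullet\otimes_Ak)$. Then
\[ 1=D_{k[X]}(1-Xr'r)=(1-x(r)X)^{m(x)}, \]
so $x(r)=0$. Thus $x$ is a point of this piece.
\end{proof}

Write $\Wi(k)$ for the Witt vectors and $\omega\colon k\to\Wi(k)$ for the Teichm\"uller lift.

\begin{prop} \label{prop:congruence}
Let $k_1$ be as in Corollary \ref{cor:field}. Let $f\in\HH^p\otimes\Wi(k_1)$, and suppose that its
reduction vanishes on $\EE_\lambda$. Then for every $n\ge1$ and $a\in k^\times$,
\[ \sum_{\substack{\deg\gamma=n\\ \lambda(\ang\gamma)\in ak_1^\times}}
b_\gamma(f^n)\,\omega(\lambda(\ang\gamma))\in n\Wi(k). \]
\end{prop}
\begin{proof}
Apply to Lemma \ref{lem:groupring} the ring homomorphism $\Zp[T'][y_1,\dotsc,y_s]\to\Wi(k)$ that is
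$\omega\circ\lambda$ on $T'$ and sends $\sum y_if_i$ to $f$. It is not continuous, but no continuity is
needed. By Lemma \ref{lem:vanish}, the image of $P_g$ is $1$ modulo $p$. Its logarithm therefore has
coefficients in $\Wi(k)$. This says that the sum over all $\gamma$ of degree $n$ lies in $n\Wi(k)$.

Grouping the terms by cosets, write that sum as $\sum_jw_j\omega(a_j)$, where $w_j\in\Wi(k_1)$ and
the $a_j\in\lambda(T')$ lie in distinct cosets of $k_1^\times$. The $a_j$ are linearly independent over
$k_1$. So the valuation of the sum is the least of the valuations of the $w_j$.
\end{proof}

\section{Counting fixed points} \label{sec:count}

\subsection{Orbital integrals}

Let $G_{\scn}$ be the simply connected cover of $G^{\der}$. For a maximal torus $S$, let $S_{\scn}$ be
its preimage in $G_{\scn}$. Over a field $E$, the conjugacy classes in the stable class of a strongly
regular $\gamma\in S(E)$ are indexed by
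\[ \fD(E)=\ker\bigl(H^1(E,S)\to H^1(E,G)\bigr). \]
Since $G/S=G_{\scn}/S_{\scn}$, this set is the image of the corresponding set for $G_{\scn}$. By
Kneser's theorem \cite[Theorem 6.4]{PR94}, $\fD(\Ql)$ is thus the image of $H^1(\Ql,S_{\scn})$. By
Tate--Nakayama duality \cite[\S 6.3]{PR94}, the latter group is the torsion subgroup of the local
Galois coinvariants of $X_*(S_{\scn})$.

Give volume $1$ to $K_\ell$, where $K_p=I$, and to the maximal compact subgroup of $S(\Ql)$. For a
$K_\ell$-bi-invariant function $\phi$, the orbital integral is then
\[ O_\ell(\gamma,\phi)=\sum_{x\in S(\Ql)\backslash G(\Ql)/K_\ell}
\frac{\phi(x^{-1}\gamma x)}{\operatorname{vol}(S(\Ql)\cap xK_\ell x^{-1})}. \]
Let $SO_\ell(\gamma,\phi)$ be the sum of these integrals over $\fD(\Ql)$. We use the same notation for
arbitrary test functions and for sets of primes, omitting the subscript for the set of all primes.
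The local integrals are locally constant on the strongly regular elements of $S(\Ql)$.

\begin{lem} \label{lem:split}~
\begin{enumerate}
\item For $\delta\in t^nT_0$, we have $SO_p(\delta,\one_{It^nI})=\operatorname{vol}(T_0)^{-1}$.
\item Let $\ell$ be good, let $\nu\in Y_\ell$ be strictly dominant, and let
$\gamma\in\nu(\ell)T_\ell(\Zl)$. For $\phi\in\HH_\ell^{\scn}$, the integral $SO_\ell(\gamma,\phi)$ is the
coefficient of $\nu$ in the Satake transform of $\phi$, times an integral power of $\ell$ depending
only on $\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases the Galois group permutes the simple coroots, so $\fD$ is trivial. In (1), if
$x^{-1}\delta x\in It^nI$, then $x^{-1}\delta x$ is $I$-conjugate to an element of $t^nT_0$ by Lemma
\ref{lem:local}. That element must be $\delta$, so $x\in\TT(\Qp)I$. Part (2) is the expression of the
Satake transform as a normalized orbital integral \cite[\S 4.2]{Car79}.
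\end{proof}

Now let $\ell\ge5$ be a good prime at which $G$ splits, and let $\alpha$ be a simple root. The standard
Levi subgroup $M_\alpha$ with roots $\pm\alpha$ has adjoint group $PGL_2$. Let $S_\alpha\subset M_\alpha$
be the preimage of the torus of $PGL_2$ attached to $\Ql(\sqrt\ell)$, and let $\alpha'$ be a root of
$S_\alpha$ in $M_\alpha$. The Galois group acts on $X_*(S_\alpha)$ through the reflection in $\alpha'$.
The use of ramified tori below follows an idea of Kottwitz \cite[Proposition 7.5]{Kot86}.

\begin{lem} \label{lem:ramified}
Let $\gamma\in S_\alpha(\Ql)$ be strongly regular.
\begin{enumerate}
\item The group $H^1(\Ql,S_{\alpha,\scn})$ is generated by the class of the coroot of $\alpha'$.
\item The integral $O_\ell(\,\cdot\,,\one_{K_\ell})$ is constant on the stable class of $\gamma$.
\item If this constant is nonzero, then $\alpha'(\gamma)$ is a principal unit of $\Ql(\sqrt\ell)$.
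\end{enumerate}
\end{lem}
\begin{proof}
The torsion classes in the coinvariants are those of the vectors negated by the reflection. A coroot is
primitive in the coroot lattice, so (1) follows.

By (1), every class in $\fD(\Ql)$ comes from the norm one torus of $SL_2$. By Hilbert's Theorem 90, it
is then represented by $\Ad(g)\gamma$ for some $g\in GL_2(\Ql)$, acting on $M_\alpha$ through $PGL_2$.
Since $\Ql(\sqrt\ell)$ is ramified,
\[ GL_2(\Ql)=SL_2(\Ql)\cdot\diag(\Zl^\times,1)\cdot\Ql(\sqrt\ell)^\times. \]
So we may take $g=\diag(a,1)$ with $a\in\Zl^\times$. This element acts on $M_\alpha$ as does the value
at $a$ of the fundamental coweight of $\alpha$. That value is a $\Zl$-point of the adjoint group of $G$,
so it preserves $K_\ell$. This proves (2).

Suppose that $\gamma$ is conjugate into $K_\ell$. By the Iwasawa decomposition, it is conjugate under
$M_\alpha(\Ql)$ into $M_\alpha(\Zl)$. Its image in $PGL_2$ is therefore represented by a unit $a$ of
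$\Ql(\sqrt\ell)$, and $\alpha'(\gamma)=(a/\bar a)^{\pm1}$ is a principal unit.
\end{proof}

\begin{lem} \label{lem:germ}
Let $S$ be elliptic over $\Ql$ for each $\ell\in\Sigma$. Let $\gamma\in S(\QQ_\Sigma)$ lie in a compact
subgroup, and suppose that its positive powers are strongly regular. Let $\varphi$ be a locally constant,
compactly supported function on $G(\QQ_\Sigma)$, with values in a number field and $\varphi(1)\ne0$.
After replacing $\gamma$ by a suitable positive power, $SO_\Sigma(\gamma^{p^{j!}},\varphi)$ is nonzero
and independent of $j$ for large $j$.
\end{lem}
\begin{proof}
We may assume that $\gamma=(\exp H_\ell)_{\ell\in\Sigma}$ with each $H_\ell$ small. By the Shalika germ
expansion and the homogeneity of germs \cite[\S 8]{HC99}, the value
\[ SO_\Sigma\bigl((\exp\ell^{2m_\ell}H_\ell)_\ell,\varphi\bigr) \]
is a polynomial in the variables $\ell^{m_\ell}$ once all $m_\ell$ are large. Its constant term comes from
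the trivial unipotent orbit. On elliptic tori, the germ of that orbit is a nonzero constant whose sign
depends only on the group \cite{Rog80}. So the constant term is a nonzero multiple of $\varphi(1)$, and we
can choose the $m_\ell$ so that the value is nonzero. Take a positive integer $a$ that is $\ell$-adically
close to $\ell^{2m_\ell}$ for each $\ell\in\Sigma$. By local constancy, $SO_\Sigma(\gamma^a,\varphi)\ne0$.
As $p^{j!}\to1$ in each $\Zl$, the element $\gamma^a$ has the required property.
\end{proof}

\subsection{A product formula}

Let $W$ be the absolute Weyl group of $G$.

\begin{defn} \label{def:adm}
A maximal $\QQ$-torus $S\subset G$ is \emph{admissible} if:
\begin{enumerate}
\item it is elliptic over $\RR$;
\item the image of $\Gal(\Qb/\QQ)$ in the automorphism group of $X^*(S)$ contains $W$;
\item there are distinct good primes $\ell_\alpha\ge5$, indexed by the simple roots, such that over
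$\QQ_{\ell_\alpha}$ the group $G$ splits and $S$ is conjugate to $S_\alpha$.
\end{enumerate}
\end{defn}

The next proposition is a case of the stabilization of Langlands and Kottwitz \cite{Kot86} in which no
endoscopic term survives.

\begin{prop} \label{prop:product}
Let $S$ be admissible. There is a positive rational number $c_S$ such that
\[ \Fix(\gamma,F)=c_S\,\one_{G_\infty^+}(\gamma)\,SO(\gamma,f\otimes\one_{It^nI}) \]
for all $\gamma\in S(\QQ)$ of degree $n$ and all $f$ whose component at each $\ell_\alpha$ is the unit element.
\end{prop}
\begin{proof}
Let $\gamma'$ be a stable conjugate of $\gamma$, and identify its centralizer with $S$. We have
$S(\RR)=Z(\RR)S_{\scn}(\RR)$ with $S_{\scn}(\RR)$ connected. So the identification respects the intersections
with $G_\infty^+$, and we may assume that $\gamma,\gamma'\in G_\infty^+$.

Let $x\in G(\AD)/KG_\infty^+$ have stabilizer $J$ in $S(\AD)$, with finite part $J_f$. Its $S(\AD)$-orbit
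consists of $[S(\AD):S(\QQ)J]$ orbits of $S(\QQ)$. Since $S(\QQ)$ fixes a point of $\XX$, neatness gives
$S(\QQ)\cap J=Z_K$. Comparing two such groups $J$ with their intersection, we see that
$[S(\AD):S(\QQ)J]\operatorname{vol}(J_f)$ depends only on $S$. Up to this constant, $\Fix(\gamma,F)$ is therefore
the sum over $\fD(\QQ)$ of the adelic orbital integrals. By Lemma \ref{lem:ramified}(2), it remains to prove that
\begin{equation} \label{eq:loc}
\fD(\QQ)\to\bigoplus_{\ell\notin\{\ell_\alpha\}}\fD(\Ql)
\end{equation}
is surjective, with fibers of constant finite cardinality.

The fibers are finite because the Tate--Shafarevich group and the local cohomology groups of $S$ are finite.
Let $H$ be the kernel of $H^1(\QQ,S_{\scn})\to H^1(\RR,S_{\scn})$. By the Hasse principle for $G_{\scn}$
\cite[Theorem 6.6]{PR94}, translation by $H$ preserves $\fD(\QQ)$. So it suffices to show that $H$ surjects onto
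the right side of \eqref{eq:loc}. Tate--Nakayama duality gives an exact sequence
\[ H^1(\QQ,S_{\scn})\to\bigoplus_vH^1(\QQ_v,S_{\scn})\to X_*(S_{\scn})_{\Gal(\Qb/\QQ)}. \]
By condition (2) of Definition \ref{def:adm}, coroots in the same $W$-orbit have the same image in the last group.
By Lemma \ref{lem:ramified}(1), the summands at the $\ell_\alpha$ therefore surject onto it. Hence any finitely
supported family of local classes at the other places comes from a global class.
\end{proof}

\begin{lem} \label{lem:powers}
Let $\Pi$ be a set of good primes. Let $\gamma\in G(\QQ)$ have positive degree and lie in $K_\ell$ for all
$\ell\in\Pi$. Then
\[ \prod_{\ell\in\Pi}SO_\ell(\gamma^{p^{j!}},\one_{K_\ell}) \]
is a positive integer whose $p$-adic valuation is independent of $j$ for large $j$.
\end{lem}
\begin{proof}
For a fixed strongly regular rational element, almost all factors are $1$
\cite[Proposition 7.1, Corollary 7.3]{Kot86}. Let $\gamma'\in G(\Ql)$ be a stable conjugate of $\gamma$. Write its
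centralizer in $G(\Ql)$ as the product of the maximal compact subgroup and a lattice $\Xi$. Then $\Xi$ acts freely on
$G(\Ql)/K_\ell$, and $O_\ell(\gamma'^m,\one_{K_\ell})$ is the number of $\Xi$-orbits of fixed points of $\gamma'^m$.

Let $m$ be a power of $p$. The element $\gamma'$ permutes these orbits through a cyclic $p$-group. If
$\gamma'x=\xi x$ with $\xi\in\Xi$, then $x=\gamma'^mx=\xi^mx$, so $\xi=1$. The orbits preserved by $\gamma'$ are thus
the orbits of its own fixed points. Summing over $\gamma'$, we obtain
\[ SO_\ell(\gamma^m,\one_{K_\ell})\equiv SO_\ell(\gamma,\one_{K_\ell})\pmod p. \]
So, outside a finite set of primes independent of $j$, all factors are prime to $p$.

At each remaining prime $\ell$, the closure of $\gamma^\ZZ$ is the product of a finite $p$-group and a profinite group of
order prime to $p$. So $\gamma^{p^{j!}}$ converges to an element of $K_\ell$ that has a power in common with $\gamma$, and is
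therefore strongly regular. By local constancy, the factor at $\ell$ is eventually constant.
\end{proof}

\section{Separation of conjugacy classes} \label{sec:separate}
\numberwithin{equation}{section}

Let $\lambda$ be nondegenerate, and let $k_1$, $\chi$, $L$ be as in Proposition \ref{prop:chi}. Our embeddings of $\Qb$
identify the based root data of $G$ over all the fields $\overline\QQ_\ell$. The Galois group of $\QQ$ acts on this based
root datum. Enlarge $L$ so that it is Galois over $\QQ$ and $\Gal_L=\Gal(\Qb/L)$ acts trivially. Let $\widetilde W$ be the
group of automorphisms of $X^*$ generated by $W$ and this action.

Write $X^*\otimes\QQ=(X^*\otimes\QQ)^W\oplus V$, where $V$ is spanned by the roots, and let $\chi_0$ be the component of
$\chi$ in $V$. The representation $V$ of $\widetilde W$ is a sum of pairwise nonisomorphic irreducibles, one for each $G_i$,
and $\chi_0$ has a nonzero component in each. So the orbit $\widetilde W\chi_0$ spans $V$, and its stabilizer
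$\Theta\subset GL(V)$ is a finite group containing $W$. Fix a strictly dominant element $\mu$ of the coroot lattice whose
stabilizer in $\Theta$ is trivial.

Let $\gamma$ have positive degree and centralizer $S$. The conjugation taking $\gamma$ to $\delta(\gamma)$ identifies $X^*(S)$
with $X^*$. We obtain an action $\phi_\gamma\colon\Gal(\Qb/\QQ)\to\widetilde W$, which agrees modulo $W$ with the action on
the based root datum and satisfies
\[ \sigma\bigl(\psi(\delta(\gamma))\bigr)=(\phi_\gamma(\sigma)\psi)(\delta(\gamma)),\qquad\psi\in X^*. \]
For a prime $\ell$, let $v_\ell(\gamma)\in V^*$ be the functional $\psi\mapsto v_\ell(\psi(\delta(\gamma)))$. Note that
$v_p(\gamma)$ is strictly dominant.

\begin{prop} \label{prop:separate}
Let $\gamma$ and $\gamma'$ have degree $n$. Suppose that $\phi_\gamma(\Gal_L)=W$ and that
$\lambda(\ang{\gamma'})\in\lambda(\ang\gamma)k_1^\times$.
\begin{enumerate}
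\item The element $\gamma'$ is $\QQ$-elliptic.
\item Suppose also that, for some prime $\ell$, we have $v_\ell(\gamma)\in nW\mu$ and $v_\ell(\gamma')$ lies in the convex hull of
$nW\mu$. Then $\gamma'$ is stably conjugate to $\gamma\zeta$, where $\zeta\in S(\QQ)$ and every root takes $\zeta$ to a root of unity.
\end{enumerate}
\end{prop}
\begin{proof}
The Galois module $\MM=\Qb^\times\otimes\QQ$ is the direct sum of its $\Gal_L$-invariants and a submodule $\MM'$ without
$\Gal_L$-invariants. Let $\pi$ be the projection to $\MM'$. Evaluation at $\delta(\gamma)$ and $\delta(\gamma')$ gives linear maps
$e,e'\colon V\to\MM$, equivariant for $\phi_\gamma$ and $\phi_{\gamma'}$ respectively. The image of $\phi_\gamma$ is $\widetilde W$.
The kernel of $e$ is $\widetilde W$-stable and contains no root, so $e$ is injective. Since $V^W=0$, its image lies in $\MM'$.

The element $\beta=\delta(\gamma')/\delta(\gamma)\in T_0$ is algebraic, and $\lambda(\beta)\in k_1$. So $\pi(\chi(\beta))=0$ by
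Proposition \ref{prop:chi}. The $W$-invariant characters take values in $L$ on $\beta$. It follows that
\[ \pi e'(\chi_0)=e(\chi_0). \]
The Galois conjugates of $e(\chi_0)$ span $e(V)$, so $\pi e'(V)\supset e(V)$. By dimension, $\pi e'$ is an isomorphism onto $e(V)$.
In particular, $\phi_{\gamma'}(\Gal_L)$ has no invariants in $V$. This proves (1), and it shows that $\pi e'=e'$.

Write $e'=e\theta$ with $\theta\in GL(V)$. Then $\theta\chi_0=\chi_0$ and
$\theta\phi_{\gamma'}(\sigma)=\phi_\gamma(\sigma)\theta$ on $V$. Hence $\theta^{-1}$ maps $\widetilde W\chi_0$ into itself, and
$\theta\in\Theta$. In the situation of (2), the functional $v_\ell(\gamma')=v_\ell(\gamma)\circ\theta$ has the same length as $n\mu$ for a
$\Theta$-invariant Euclidean norm. So it is a vertex of the convex hull of $nW\mu$. By the choice of $\mu$, this forces $\theta\in W$.
As $v_p(\gamma)$ and $v_p(\gamma')=v_p(\gamma)\circ\theta$ are both strictly dominant, $\theta=1$.

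Thus $e=e'$ and $\phi_\gamma=\phi_{\gamma'}$. The second equality says that $\beta$ corresponds to a rational point $\zeta$ of $S$.
The first says that the roots take $\zeta$ to roots of unity. Finally, $\delta(\gamma\zeta)=\delta(\gamma')$.
\end{proof}
\numberwithin{equation}{subsection}

\section{Fibers of the weight map} \label{sec:fibers}

\subsection{Nondegenerate weights}

\begin{thm} \label{thm:main}
Let $\lambda$ be a nondegenerate boundary weight. No nonzero element of $\HH^{\scn}\otimes k$ vanishes on $\EE_\lambda$.
In particular, $\EE_\lambda$ is infinite.
\end{thm}
\begin{proof}
The second claim follows from the first, as $\HH^{\scn}\otimes k$ is infinite-dimensional. Suppose that $f_0\ne0$ vanishes on
$\EE_\lambda$. Choose $k_1$ as in Corollary \ref{cor:field}, containing the coefficients of $f_0$. Then choose $L$ and $\mu$ as in
section \ref{sec:separate}. Note that $G$ splits at every good prime that splits completely in $L$.

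\emph{Step 1: the Hecke operator.}
Choose a good prime $\ell_0$ that splits completely in $L$ and is not involved in $f_0$. Let $Q$ consist of $\ell_0$ and the primes
involved in $f_0$. Put $\mu_{\ell_0}=\mu$, and choose any strictly dominant $\mu_\ell\in Y_\ell$ for the other $\ell\in Q$. Lift $f_0$ to
$\tilde f_0\in\HH^{\scn}\otimes\Wi(k_1)$ by applying $\omega$ to the coefficients of its Satake transform. Set
\[ f=\tilde f_0\prod_{\ell\in Q}[K_\ell\mu_\ell(\ell)K_\ell]. \]
The reduction of $f$ vanishes on $\EE_\lambda$. Order $\bigoplus_{\ell\in Q}Y_\ell$ by an injective real linear form that is positive on
the nonzero sums of positive coroots. The largest exponent in the Satake transform of $\tilde f_0$ is dominant. That of
$[K_\ell\mu_\ell(\ell)K_\ell]$ is $\mu_\ell$, with coefficient a power of $\ell$. So the largest exponent $\nu=(\nu_\ell)$ of $f$ is strictly
dominant, and its coefficient is a unit. Hence the coefficient of $n\nu$ in the Satake transform of $f^n$ is a unit for every $n$.

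\emph{Step 2: the torus.}
By weak approximation, a maximal $\QQ$-torus can be prescribed up to conjugacy at finitely many places \cite[\S 7.1]{PR94}. Choose $S$
as follows.
\begin{itemize}
\item It is elliptic over $\RR$ and over $\Ql$ for $\ell\in\Sigma$. This is possible by the discrete series hypothesis and
\cite[Theorem 6.21]{PR94}.
\item It is conjugate to $\TT$ at $p$, and to $T_\ell$ at each $\ell\in Q$.
\item For each simple root $\alpha$, it is conjugate to $S_\alpha$ at some prime $\ell_\alpha$.
\item For each conjugacy class of $W$, it is unramified with Frobenius in that class at some further prime.
\end{itemize}
The primes in the last two conditions are taken to be distinct, good, at least $5$, outside $Q$, and completely split in $L$. The image of
$\Gal_L$ acting on $X^*(S)$ is a subgroup of $W$ that meets every conjugacy class, so it is $W$. (This is the usual construction of generic
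tori; see \cite{PR03}.) In particular, $S$ is admissible.

\emph{Step 3: the element $\gamma$.}
Let $s\in S(\AD_f)$ have components corresponding to $t$ at $p$ and to $\nu_\ell(\ell)$ at $\ell\in Q$, and trivial components elsewhere. By
finiteness of class numbers, some power $s^h$ is a rational point times an element of any given compact open subgroup of $S(\AD_f)$. We
thus obtain $\gamma\in S(\QQ)$ of degree $h$ that is conjugate into $\nu_\ell(\ell)^hT_\ell(\Zl)$ for $\ell\in Q$, and lies in $K_\Sigma$ and in
$K_\ell$ for all good $\ell\notin Q$. These properties pass to powers of $\gamma$, so we may assume that $\gamma\in G_\infty^+$.

Let $Z^1$ be the group of $\zeta\in Z(\QQ)\cap G_\infty^+$ that lie in $T_0$ at $p$ and in a compact subgroup at every other prime. Such a
$\zeta$ lies in $K_\ell$ for all good $\ell$. So $Z_K=Z^1\cap K_\Sigma$, and $Z^1/Z_K$ is finite. The function
\[ \varphi=\sum_{\zeta\in Z^1/Z_K}\omega(\lambda(\zeta))\,\one_{\zeta^{-1}K_\Sigma} \]
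has cyclotomic values and satisfies $\varphi(1)=1$. Replace $\gamma$ by the power provided by Lemma \ref{lem:germ}, and adjust $h$ accordingly.

\emph{Step 4: the terms near $\gamma$.}
Put $\gamma_j=\gamma^{p^{j!}}$ and $n=hp^{j!}$. Let $B_j$ be the sum in Proposition \ref{prop:congruence} for this $n$ and for
$a=\lambda(\ang{\gamma_j})$. Then
\begin{equation} \label{eq:divisible}
v_p(B_j)\ge j!\,.
\end{equation}

Let $\gamma'$ contribute a nonzero term to $B_j$. It is $\QQ$-elliptic by Proposition \ref{prop:separate}(1). By Proposition
\ref{prop:trace}(2), we may assume that it is conjugate under $G(\AD)$ into the support of
$F=f^n\otimes\one_{It^nI}\otimes\one_{G_\infty^+}$. At $\ell_0$ it is then conjugate into $(K_{\ell_0}\mu(\ell_0)K_{\ell_0})^n$. Consider
its eigenvalues on a $K_{\ell_0}$-stable lattice in the irreducible representation with extreme weight $\psi$. We get
\[ v_{\ell_0}(\psi(\delta(\gamma')))\ge n\min_{w\in W}\ang{\psi,w\mu}\qquad\text{for all }\psi\in X^*. \]
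So $v_{\ell_0}(\gamma')$ lies in the convex hull of $nW\mu$. On the other hand $v_{\ell_0}(\gamma_j)\in nW\mu$, since $\nu_{\ell_0}=\mu$.
By Proposition \ref{prop:separate}(2), $\gamma'$ is stably conjugate to $\gamma_j\zeta$, where the roots take $\zeta\in S(\QQ)$ to roots of unity.

Apply Lemma \ref{lem:ramified}(3) to $\gamma_j$ and $\gamma_j\zeta$ at $\ell_\alpha$. The root of unity $\alpha'(\zeta)$ is a principal unit in a
quadratic extension of $\QQ_{\ell_\alpha}$. As $\ell_\alpha\ge5$, it equals $1$. Every root of $S$ is Galois conjugate to one of the $\alpha'$, so
$\zeta\in Z(\QQ)$.

The support condition now shows that $\zeta\in Z^1$. This is clear at the places outside $Q$. At $\ell\in Q$, the rational characters of $G$
over $\Ql$ take unit values on $\gamma_j$ and on the support of $f^n$. So they take unit values on $\zeta$, and $\zeta$ lies in a compact subgroup.

Conversely, the elements $\gamma_j\zeta$ with $\zeta\in Z^1/Z_K$ index distinct terms of $B_j$, because each $\lambda(\zeta)$ is a root of unity.
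Multiplication by $\zeta$ changes neither $\Delta$ nor the orbital integrals outside $\Sigma$. Propositions \ref{prop:trace}(1) and
\ref{prop:product} therefore give
\begin{multline*}
B_j=\frac{c_S\,\omega(\lambda(\ang{\gamma_j}))}{\Delta(\gamma_j)}\;
SO_\Sigma(\gamma_j,\varphi)\;SO_p(\gamma_j,\one_{It^nI})\\
\times SO_Q(\gamma_j,f^n)\prod_{\text{good }\ell\notin Q}SO_\ell(\gamma_j,\one_{K_\ell}).
\end{multline*}

\emph{Step 5: the contradiction.}
The first factor is $c_S$ times a unit. The factor at $\Sigma$ is eventually a nonzero constant, by Step 3. The factor at $p$ is a nonzero constant
by Lemma \ref{lem:split}(1). The factor at $Q$ is a unit by Lemma \ref{lem:split}(2) and Step 1. The last product has bounded valuation by Lemma
\ref{lem:powers}. So $v_p(B_j)$ is bounded for large $j$, contradicting \eqref{eq:divisible}.
\end{proof}

\subsection{Degenerate weights}

Write $P(X)=\sum_na_nX^n$. By Lemma \ref{lem:groupring}, $a_n\in\Zp[T']$.

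\begin{prop} \label{prop:converse}
If a boundary weight $\lambda$ has finite order on $T_0\cap G^{\der}(\Qp)$, then $\EE_\lambda$ is finite.
\end{prop}
\begin{proof}
Let $\gamma$ and $\gamma'$ occur in $\tau(u^n)$ and $\tau(u^{n'})$ respectively. By Proposition \ref{prop:trace}(3), the image of
$\gamma^{n'}\gamma'^{-n}$ in $G/G^{\der}$ lies in a compact subgroup at every prime, including $p$. The map $Z\to G/G^{\der}$ is surjective with
finite kernel, so some power of this image comes from $Z_K$. Hence some power of $\delta(\gamma)^{n'}\delta(\gamma')^{-n}$ lies in
$Z_K(T_0\cap G^{\der}(\Qp))$, and $\lambda(\ang\gamma)^{n'}\lambda(\ang{\gamma'})^{-n}$ is a root of unity.

Consequently there is $c\in k$ with $|c|=1$ such that $\lambda(\ang\gamma)\in c^{\deg\gamma}\overline{\mathbb F}_p$ for every $\gamma$ that
occurs. By Lemma \ref{lem:groupring}, $a_n$ is supported on products of elements $\ang\gamma$ of total degree $n$. So
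$\lambda(a_n)\in c^n\overline{\mathbb F}_p$ has absolute value $0$ or $1$. Since $P$ is entire, it is a polynomial in weight $\lambda$. As
$\EE\to\ZC$ is finite, $\EE_\lambda$ is finite.
\end{proof}

\subsection{The image of the weight map}

Let $T'_p$ be the maximal pro-$p$ subgroup of $T'$. For a continuous character $\kappa\colon T'\to\Cp^\times$, put
\[ v(\kappa)=\min_{x\in T'_p}v_p(\kappa(x)-1). \]
Approaching the boundary means that $v(\kappa)\to0$. The slopes in weight $\kappa$ are those of the Newton polygon of $\sum\kappa(a_n)X^n$,
counted with multiplicity.

\begin{thm} \label{thm:surj}
Suppose that $G$ is semisimple and $\QQ$-simple.
\begin{enumerate}
\item The image of $\EE\to\WW$ omits only finitely many points, and only countably many fibers are finite. All of these exceptional points are
rigid analytic points of characteristic zero.
\item For each $n\ge1$ there is a constant $C_n$ with the following property. If $v(\kappa)<1/C_n$, then there are at least $n$ finite slopes in
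weight $\kappa$, and the sum of the $n$ smallest is at most $C_nv(\kappa)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\mathfrak b_n\subset\Lambda$ be the ideal generated by the $a_m$ with $m\ge n$. We claim that $\Lambda/(\mathfrak b_n,p)$ is finite.
Otherwise it has a quotient that is a one-dimensional complete local domain, whose normalization is a power series ring over a finite field.
This gives a boundary weight $\lambda$ at which $P$ is a polynomial, so that $\EE_\lambda$ is finite. Under our hypothesis every boundary
weight is nondegenerate, and we have contradicted Theorem \ref{thm:main}.

So $\Lambda/\mathfrak b_n$ is finite over $\Zp$, and the zero locus of $\mathfrak b_n$ in $\WW$ is a finite set of rigid analytic points of
characteristic zero. At every other weight, $P$ has at least $n$ zeros. Since $\EE\to\ZC$ is surjective, (1) follows.

The elements $[x]-1$ with $x\in T'_p$ lie in the Jacobson radical of $\Lambda$. By the claim, there is an integer $C_n$ such that
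$([x]-1)^{C_n}\in(\mathfrak b_n,p)$ for all such $x$. If $C_nv(\kappa)<1$, it follows that $v_p(\kappa(a_m))\le C_nv(\kappa)$ for some $m\ge n$.
The sum of the $m$ smallest slopes is at most $v_p(\kappa(a_m))$, and all slopes are nonnegative. This proves (2).
\end{proof}

\end{document}
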